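# A short proof of Siu type strong rigidity for Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dong's strong rigidity theorems for compact Sasakian manifolds whose target has strongly negative or adequately negative horizontal curvature. The special $(H,\widetilde H)$-harmonic map is obtained from an ordinary harmonic map by solving one Poisson equation. Its fibres are finite because they lie in hypersurfaces transverse to the Reeb flow, on which the Kähler form is exact. No subelliptic heat flow or basic cohomology is needed. The proof also removes two hypotheses: the surjectivity assumption on basic cohomology is superfluous, and the foliated homotopy equivalence may be replaced by any map of degree $\pm1$.

## Introduction

Harmonic maps, the critical points of $E(\psi)=\frac12\int|d\psi|^2$, exist in every homotopy class of maps between compact manifolds when the target is non-positively curved ([ES]). Siu [Si] showed that between compact Kähler manifolds such a map is holomorphic or antiholomorphic, provided that its rank is large and the curvature of the target is negative in a suitable sense. He deduced that the homotopy type of such a target determines its complex structure up to conjugation.

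Siu's holomorphicity theorem has several odd-dimensional versions. Maps from Sasakian manifolds to Kähler manifolds were treated by Petit [Pe], Chong–Dong–Ren–Yang [CDRY] and Li–Son [LS], and more recently in [DLZ] and [HL]. Chen and Zhou [CZ] considered transversally harmonic maps between Sasakian manifolds. Strong rigidity was established by Dong [Do], in two forms. Let $M$ and $N$ be compact Sasakian manifolds, where $N$ has dimension $2m+1\ge5$ and strongly negative or adequately negative horizontal curvature. Theorem 8.12 of [Do] states that, when $\dim M=\dim N$, a foliated special $(H,\widetilde H)$-harmonic map $M\to N$ of degree one is an $(H,\widetilde H)$-biholomorphism or anti-biholomorphism if it is surjective on basic cohomology in degree $2m-2$. Corollary 8.13 of [Do] states that if $N$ is regular and $M$ has the foliated homotopy type of $N$, then $M$ is $(H,\widetilde H)$-biholomorphic to $N$ or to its conjugate.

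The proof in [Do] has two long parts. Existence comes from a subelliptic heat flow, which requires Bochner inequalities for four partial energy densities and subelliptic regularity theory. Invertibility is obtained by carrying Siu's analysis of the critical divisor over to foliated analytic subvarieties, with the help of basic cohomology and its homotopy invariance.

We replace each part by a short argument. First, when $N$ is regular, the condition of being special is a Coulomb gauge condition on $f^*\widetilde\theta$. It can be achieved by sliding $f$ along the Reeb circles of $N$. Secondly, each fibre of the resulting map lies in a hypersurface of $M$ transverse to the Reeb flow. This hypersurface is a complex manifold with the *exact* Kähler form $d\theta$, so its compact analytic subsets are finite. Hence $f$ contracts nothing, and degree $\pm1$ makes it a diffeomorphism. The closest precedent we know for this step is the work of De Nicola and Yudin [DY] on nilpotent aspherical Sasakian manifolds. They extend a homotopy equivalence to a holomorphic map between the cones, whose Kähler forms are exact, and prove that this map is finite.

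The remaining ingredients are known. The Bochner argument is Siu's (see also [Sa]), and the Reeb invariance of harmonic maps is due to Petit. Solving the harmonic map problem on the base of $N$ and lifting the solution already occurs in [Do, Theorem 7.12]. We prove these steps here and use no result of [Do] or [Si]. Apart from standard differential geometry, we quote only the Eells–Sampson theorem and three classical facts of complex analysis.

Section 1 fixes the notation and the curvature conditions. Section 2 describes foliated special $(H,\widetilde H)$-harmonic maps, and Section 3 proves their existence. Section 4 contains the rigidity results, Theorem 4.3 and Corollary 4.4, which include the two statements of [Do] recalled above.

## 1. Sasakian geometry

A Sasakian manifold $(M^{2m+1},H,J,\theta)$ is a strictly pseudoconvex CR manifold with a positive contact form $\theta$ whose Reeb flow preserves $J$. It is always assumed connected and without boundary. We write $\xi$ for the Reeb field and $x\cdot t$ for its flow, and put $J\xi=0$. The metric and the volume form are
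$$\langle X,Y\rangle=\theta(X)\theta(Y)+d\theta(X,JY),\qquad dv=\theta\wedge(d\theta)^m .$$
Inner products are extended complex bilinearly. Objects on a second Sasakian manifold $N$ carry a tilde. The conjugate $(N,\widetilde H,-\widetilde J,-\widetilde\theta)$ is again Sasakian.

We use the following standard facts (cf. [BG]).

(a) The Reeb flow preserves $\theta$, $J$, the metric and $dv$. Its orbits are geodesics.

(b) Every point has a *foliated chart* $U\cong W\times(-\varepsilon,\varepsilon)$ in which $\xi=\partial_t$. Here $W$ is a Kähler manifold whose Kähler form pulls back to $d\theta$ under the projection $p:U\to W$, and $dp:H\to TW$ is a complex linear isometry. Transition maps between these local quotients are holomorphic isometries.

(c) The Tanaka–Webster connection $\nabla$ makes $\theta$ parallel. On $H\cong p^*TW$ it is the pull-back of the Levi-Civita connection of $W$. Thus the horizontal curvature $R$ of $M$ is the curvature of $W$. If $X$ is horizontal and $\{e_A\}$ is an orthonormal frame of $H$, then
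$$\operatorname{div}X=\sum_A\langle\nabla_{e_A}X,e_A\rangle .\tag{1.1}$$

(d) If $N$ is compact and regular, its Reeb flow makes it a principal circle bundle $\pi:N\to B$ over a compact Kähler manifold, with connection form $\widetilde\theta$ ([BW]).

With the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, set
$$K(Z,Z')=\langle R(Z,Z')\overline{Z'},\overline Z\rangle,\qquad Z,Z'\in H\otimes\mathbb C .$$
By the Kähler symmetries, this number is real and depends only on the $(1,1)$-part of $Z\wedge Z'$. On real orthonormal pairs it is the horizontal sectional curvature $K^H$.

**Definition 1.1** ([Si], [Do]). The horizontal curvature is *strongly seminegative* if $K\le0$. It is *strongly negative* if $K(Z,Z')<0$ whenever $(Z\wedge Z')^{1,1}\ne0$. It is *adequately negative* if $K\le 0$ and every real linear isomorphism $L:\mathbb C^m\to H_y$, $y\in M$, satisfying
$$K\big(L\,\partial/\partial z^j,\;L\,\partial/\partial z^k\big)=0\qquad(1\le j,k\le m)\tag{1.2}$$
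is complex linear or conjugate linear.

The last condition is the matrix condition of [Do, Definition 1.5], written with $L(\partial/\partial\bar z^{\,i})=A^\alpha_{\bar i}\eta_\alpha+\overline{B^\alpha_i}\,\bar\eta_\alpha$ for a frame $\{\eta_\alpha\}$ of $H^{1,0}$. Each of the three conditions implies $K^H\le0$.

**Lemma 1.2** ([Si]). *If $m\ge2$, strongly negative horizontal curvature is adequately negative.*

*Proof.* Let $L$ be an isomorphism satisfying (1.2). For $Z$ of type $(1,0)$, let $a(Z)$ and $b(Z)$ be the $(1,0)$- and $(0,1)$-parts of $LZ$. Strong negativity and bilinearity give
$$a(Z)\otimes b(Z')=a(Z')\otimes b(Z)$$
for all $Z,Z'$ of type $(1,0)$. If neither $a$ nor $b$ is zero, choose $Z$ outside both kernels. The identity then makes every $LZ'$ a multiple of $LZ$. This is impossible, since $L$ is injective and $m\ge2$. Hence $b=0$ or $a=0$. ∎

## 2. Special $(H,\widetilde H)$-harmonic maps

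Let $f:M\to N$ be a smooth map between Sasakian manifolds, with $M$ compact. Put $df_{H,\widetilde H}=\pi_{\widetilde H}\circ df|_H$, where $\pi_{\widetilde H}$ is the orthogonal projection, and put $\alpha=f^*\widetilde\theta$.

**Definition 2.1** ([Do]). The map $f$ is

- *foliated* if $df(\xi)=\lambda\widetilde\xi$ for some function $\lambda$;
- *$(H,\widetilde H)$-holomorphic* (resp. *antiholomorphic*) if $df_{H,\widetilde H}$ is complex linear (resp. conjugate linear);
- an *$(H,\widetilde H)$-biholomorphism* (resp. *anti-biholomorphism*) if it is a diffeomorphism and both $f$ and $f^{-1}$ are holomorphic (resp. antiholomorphic) in this sense;
- *$(H,\widetilde H)$-harmonic* if it is critical for $\int_M|df_{H,\widetilde H}|^2dv$ with respect to horizontal variation fields.

An $(H,\widetilde H)$-harmonic map is *special* if the vertical part of $\sum_A\big(\widetilde\nabla_{e_A}df(e_A)-df(\nabla_{e_A}e_A)\big)$ vanishes.

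Suppose that $f$ is foliated. In foliated charts it induces maps $\varphi:W\to\widetilde W$ with $\widetilde p\circ f=\varphi\circ p$, and $d\varphi$ corresponds to $df_{H,\widetilde H}$. For a variation $f_s$ supported in a small chart,
$$|(df_s)_{H,\widetilde H}|^2=|d(\widetilde p\circ f_s)|^2-|d(\widetilde p\circ f_s)(\xi)|^2 ,$$
and the last term is $O(s^2)$. So $f$ is $(H,\widetilde H)$-harmonic if and only if the maps $\varphi\circ p$ are harmonic. Since $p$ is a Riemannian submersion with geodesic fibres, this holds *if and only if the maps $\varphi$ are harmonic.*

Because $\widetilde\theta$ is parallel, the additional condition for $f$ to be special reads $\sum_A(\nabla_{e_A}\alpha)(e_A)=0$. By (1.1) it is equivalent to
$$\int_M\langle\alpha,du\rangle_H\,dv=0\qquad\text{for all }u\in C^\infty(M),\tag{2.1}$$
where $\langle\cdot,\cdot\rangle_H$ is the inner product of the restrictions to $H$.

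**Lemma 2.2** (cf. [Do, Lemma 8.11]). *Let $f$ be foliated, with $df(\xi)=\lambda\widetilde\xi$.*

(i) *If (2.1) holds, then $\lambda$ is constant.*

(ii) *If $\alpha$ is co-closed, then (2.1) holds.*

*Proof.* We have $\alpha(\xi)=\lambda$ and $i_\xi d\alpha=0$, so $\mathcal L_\xi\alpha=d\lambda$. Let $(\cdot,\cdot)$ denote $\langle\cdot,\cdot\rangle_H$ in case (i) and $\langle\cdot,\cdot\rangle$ in case (ii). In both cases $\int_M(\alpha,du)\,dv=0$ for all $u$. The pairing and $dv$ are invariant under the flow, so
$$0=\int_M\xi\,(\alpha,d\lambda)\,dv=\int_M(d\lambda,d\lambda)\,dv+\int_M\big(\alpha,d(\xi\lambda)\big)\,dv=\int_M(d\lambda,d\lambda)\,dv .$$
Thus $d\lambda$ vanishes on $H$. Since $H+[H,H]=TM$, the function $\lambda$ is constant in both cases. In case (ii) it follows that
$$\int_M\langle\alpha,du\rangle_H\,dv=\int_M\langle\alpha,du\rangle\,dv-\lambda\int_M\xi u\,dv=0 .$$
∎

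## 3. Existence under $\widetilde K^H\le0$

The Eells–Sampson theorem [ES] states that a continuous map between compact Riemannian manifolds is homotopic to a smooth harmonic map if the target has non-positive sectional curvature.

**Lemma 3.1** ([Pe]). *Let $\psi$ be a harmonic map from a compact Sasakian manifold $M$ to a Riemannian manifold $B$ of non-positive sectional curvature. Then $d\psi(\xi)=0$.*

*Proof.* The maps $x\mapsto\psi(x\cdot t)$ are all harmonic, so $v=d\psi(\xi)$ satisfies the Jacobi equation
$$\operatorname{tr}\nabla^2v+\operatorname{tr}R^B(v,d\psi)d\psi=0,$$
where Levi-Civita connections are used. Pairing with $v$ and integrating gives $\nabla v=0$, as in [Ha]. Since $\nabla d\psi$ is symmetric, the $1$-form $\sigma=\langle v,d\psi\rangle$ is closed. As $(d\theta)^m$ is exact and $i_\xi d\theta=0$, Stokes' theorem gives
$$0=\int_M\sigma\wedge(d\theta)^m=\int_M\sigma(\xi)\,dv=\int_M|v|^2dv .$$
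∎

**Theorem 3.2.** *Let $M$ and $N$ be compact Sasakian manifolds, with $N$ regular and $\widetilde K^H\le0$. Every continuous map $h:M\to N$ is homotopic to a foliated special $(H,\widetilde H)$-harmonic map. If $h$ is smooth and foliated, the homotopy can be chosen to consist of foliated maps.*

*Proof.* We may assume that $h$ is smooth. Let $\pi:N\to B$ be the circle bundle of §1(d). Its base has non-positive sectional curvature, so there is a smooth homotopy $\psi_s$ from $\psi_0=\pi\circ h$ to a harmonic map $\psi=\psi_1$. Lift each path $s\mapsto\psi_s(x)$ horizontally, starting at $h(x)$. This gives a homotopy from $h$ to a smooth map $f_1$ with $\pi\circ f_1=\psi$.

Let $\delta$ be the codifferential of $M$. The function $\delta(f_1^*\widetilde\theta)$ has mean zero, so the Poisson equation
$$\delta du=-\delta(f_1^*\widetilde\theta)$$
has a smooth real solution $u$. Put $f(x)=f_1(x)\cdot u(x)$. The maps $f_1\cdot(su)$ join $f_1$ to $f$, and all of them cover $\psi$. By Lemma 3.1 they are foliated. The local maps $\varphi$ induced by $f$ satisfy $\varphi\circ p=\psi$, so $f$ is $(H,\widetilde H)$-harmonic. The form $f^*\widetilde\theta=f_1^*\widetilde\theta+du$ is co-closed, so $f$ is special by Lemma 2.2(ii).

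Now let $h$ be foliated. Before lifting, replace each path $s\mapsto\psi_s(x)$ by the unique geodesic homotopic to it with fixed end points. By the Cartan–Hadamard theorem, this geodesic depends smoothly on $x$. As $x$ moves along a Reeb orbit, the end points stay fixed, hence so do the homotopy class and the geodesic. Each $\psi_s$ is then invariant under the Reeb flow, and its lift is foliated. ∎

## 4. Holomorphicity and Siu-type strong rigidity results

We use three classical facts.

**(A)** ([KM], in dimension one.) If $A$ is a smooth square matrix function of $\zeta\in\mathbb C$, then near each point there is a smooth invertible matrix function $G$ with $\partial_{\bar\zeta}G=AG$.

**(B)** ([Le]; [GH, Chapter 0, §2].) Let $V$ be a compact analytic subset of pure dimension $d\ge1$ in a complex manifold $S$. Smooth $2d$-forms on $S$ are integrable over the regular part of $V$, and exact forms have integral zero.

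**(C)** ([GR]; [GH, Chapter 0].) A holomorphic map with discrete fibres between complex manifolds of equal dimension is open. If it is injective, its Jacobian vanishes nowhere.

**Proposition 4.1.** *Let $f:M\to N$ be a foliated $(H,\widetilde H)$-harmonic map between compact Sasakian manifolds of equal dimension. Suppose that $N$ has adequately negative horizontal curvature and that $df_{H,\widetilde H}$ is invertible at some point. Then $f$ is $(H,\widetilde H)$-holomorphic or antiholomorphic.*

*Proof.* Let $\varphi:W\to\widetilde W$ be a local induced map and $\{\eta_j\}$ a unitary frame of $T^{1,0}W$. Write $\varphi_j=d\varphi(\eta_j)$ and $\varphi_{\bar j}=d\varphi(\bar\eta_j)$, and let further indices denote successive covariant derivatives of $d\varphi$. Second derivatives are symmetric, and harmonicity means $\sum_k\varphi_{k\bar k}=0$. Since $W$ is Kähler, $R(\bar\eta_k,\bar\eta_j)=0$. The Ricci identity therefore gives
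$$\sum_k\varphi_{\bar jk\bar k}=\sum_k\varphi_{k\bar j\bar k}=\sum_k\Big(\varphi_{k\bar k\bar j}+\widetilde R(\varphi_{\bar k},\varphi_{\bar j})\varphi_k\Big)=\sum_k\widetilde R(\varphi_{\bar k},\varphi_{\bar j})\varphi_k .$$
The vector fields $\sum_{j,k}\langle\varphi_{\bar jk},\varphi_j\rangle\,\bar\eta_k$ do not depend on the frame. By §1(b), their horizontal lifts form a global complex vector field $X$ on $M$. By (1.1),
$$\operatorname{div}X=\sum_{j,k}\Big(\langle\varphi_{\bar jk},\varphi_{j\bar k}\rangle+\langle\varphi_{\bar jk\bar k},\varphi_j\rangle\Big)=\sum_{j,k}\Big(|\varphi_{j\bar k}|^2-\widetilde K(\varphi_j,\varphi_k)\Big).$$
Every term in the last sum is non-negative. Integration over $M$ yields
$$\varphi_{j\bar k}=0,\qquad\widetilde K(\varphi_j,\varphi_k)=0\qquad\text{for all }j,k.\tag{4.1}$$
By the second equation and adequate negativity, $df_{H,\widetilde H}$ is complex linear or conjugate linear wherever it is invertible. At such points the two alternatives exclude each other, and both are closed conditions. Hence one of them holds on a non-empty open set.

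To extend it to $M$, take holomorphic coordinates on $W$ and $\widetilde W$ in which $W$ is convex. The first equation of (4.1) becomes
$$\partial_j\partial_{\bar k}\varphi^a+\widetilde\Gamma^a_{bc}(\varphi)\,\partial_j\varphi^b\,\partial_{\bar k}\varphi^c=0 .$$
Fix $j$, and let $s$ be either of the vector functions $(\partial_j\varphi^a)_a$ or $(\overline{\partial_{\bar j}\varphi^a})_a$. By this equation or its conjugate, $s$ satisfies a linear system $\partial_{\bar\zeta}s=As$ with smooth coefficients along each complex line. With $G$ as in (A), the function $G^{-1}s$ is holomorphic. So $s$ obeys the identity theorem on each line. By convexity, $s$ vanishes on $W$ as soon as it vanishes on a non-empty open subset. Thus the interior of the set where our alternative holds is closed in $M$, and it must be all of $M$. ∎

The next proposition is the main simplification. It involves neither curvature nor regularity.

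**Proposition 4.2.** *Let $f:M\to N$ be an $(H,\widetilde H)$-holomorphic map between compact Sasakian manifolds of equal dimension. Suppose that $df(\xi)=\lambda\widetilde\xi$ for a constant $\lambda\ne0$. Then $f$ is open and has finite fibres. If $\deg f=\pm1$, then $f$ is a foliated $(H,\widetilde H)$-biholomorphism.*

*Proof.* Given $y\in N$, choose a foliated chart such that $y\in\Sigma=\widetilde W\times\{0\}$. Since $df(\xi)=\lambda\widetilde\xi$ is transverse to $\Sigma$, the set
$$S=f^{-1}(\Sigma)$$
is a smooth hypersurface of $M$ transverse to $\xi$. The projections $p$ restrict to local diffeomorphisms on $S$. By §1(b), they make $S$ a complex manifold with the Kähler form $d(\theta|_S)$. The map $f|_S:S\to\Sigma\cong\widetilde W$ is locally $\varphi\circ p$, so it is holomorphic.

The fibre $f^{-1}(y)$ is therefore a compact analytic subset of $S$. If it had an irreducible component $V$ of dimension $d\ge1$, then (B) would give
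$$0<\int_V(d\theta)^d=\int_Vd\big(\theta\wedge(d\theta)^{d-1}\big)=0 .$$
Hence all fibres of $f$ are finite, and $f|_S$ is open by (C).

We have $f(x\cdot t)=f(x)\cdot(\lambda t)$. So near any point of $f^{-1}(y)$, in the coordinates given by $S$, $\Sigma$ and the two flows, $f$ takes the form
$$(z,t)\longmapsto\big(f|_S(z),\,\lambda t\big).\tag{4.2}$$
Thus $f$ is open. Its Jacobian, for the contact orientations, has the sign of $\lambda$ wherever it is non-zero. Consequently every regular value has exactly $|\deg f|$ preimages.

Suppose that $\deg f=\pm1$. If two distinct points had the same image, then the images of disjoint neighbourhoods of them would meet in a non-empty open set. By Sard's theorem this set would contain a regular value with at least two preimages. Hence $f$ is injective. By (C) and (4.2) it is a local diffeomorphism, and it is onto because $\deg f\neq0$. Finally, $f^{-1}$ is foliated and induces the local maps $\varphi^{-1}$, which are holomorphic. ∎

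**Theorem 4.3.** *Let $M$ and $N$ be compact Sasakian manifolds of CR dimension $m\ge2$. Suppose that the horizontal curvature of $N$ is strongly negative or adequately negative. Then every foliated special $(H,\widetilde H)$-harmonic map $f:M\to N$ of degree $\pm1$ is an $(H,\widetilde H)$-biholomorphism or anti-biholomorphism, and $df(\xi)=\lambda\widetilde\xi$ for a constant $\lambda\neq0$.*

*Proof.* By Lemma 2.2(i), $\lambda$ is constant. Since $\deg f\ne0$, the differential $df$ is invertible at some point. It is block triangular with diagonal blocks $\lambda$ and $df_{H,\widetilde H}$. So $\lambda\ne0$, and $df_{H,\widetilde H}$ is invertible at that point. By Lemma 1.2 and Proposition 4.1, $f$ is $(H,\widetilde H)$-holomorphic as a map to $N$ or to its conjugate. Proposition 4.2 finishes the proof. ∎

**Corollary 4.4.** *Let $N$ be a compact regular Sasakian manifold of CR dimension at least $2$, with strongly negative or adequately negative horizontal curvature. Let $M$ be a compact Sasakian manifold of the same dimension. Then every continuous map $M\to N$ of degree $\pm1$ is homotopic to a foliated $(H,\widetilde H)$-biholomorphism or anti-biholomorphism $f$, with $df(\xi)=\lambda\widetilde\xi$ for a constant $\lambda\ne0$.*

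*In particular, let $M$ be any compact Sasakian manifold homotopy equivalent to $N$, for instance one of the same foliated homotopy type. Then $(M,H,J)$ is $(H,\widetilde H)$-biholomorphic to $(N,\widetilde H,\widetilde J)$ or to $(N,\widetilde H,-\widetilde J)$.*

*Proof.* Either curvature condition gives $\widetilde K^H\le0$. The first assertion then follows from Theorems 3.2 and 4.3. For the second, homotopy equivalent closed oriented manifolds have the same dimension, and a homotopy equivalence between them has degree $\pm1$. ∎

**Remark 4.1.** Theorem 4.3 is [Do, Theorem 8.12] without the assumption that $f^*:H_B^{2m-2}(N)\to H_B^{2m-2}(M)$ is surjective. Corollary 4.4 contains [Do, Corollary 8.13], and Theorem 3.2 contains [Do, Theorem 7.14]. In the Kähler case a cohomological assumption cannot be omitted, since a blow-down is holomorphic of degree one. In the Sasakian case, Proposition 4.2 shows that the exactness of $d\theta$ already excludes such contractions.
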